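# Complete State Information in the Quantum Noise of Atoms Released from an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise correlations are normally used to detect periodic order in a lattice gas. We show that images taken at one fixed expansion time, shorter than half the Talbot time, determine every number-conserving correlator of an arbitrary state of bosons or fermions. The number of images needed is independent of the size of the system. We assume Gaussian on-site wave functions and ballistic expansion, give the estimators explicitly, and prove matching lower bounds for one-body correlators. The time limit is sharp: beyond it, there are different states whose images have identical statistics.

## I. Noise correlations and the state in the lattice

The fluctuations in time-of-flight images are a standard probe of strongly correlated lattice gases, because they keep a record of spatial order after the mean density has lost it [1, 2]. Fölling's review [3] derives the central relation of the method. For $N$ bosons with definite occupations $n_j$ on sites $\mathbf x_j$, the normalized correlation of atom pairs at distance $\mathbf d$ after a long flight is

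$$
\mathcal C(\mathbf d)=\frac1{N^2}\Big|\sum_j n_j\,e^{im\,\mathbf d\cdot\mathbf x_j/\hbar t}\Big|^2, \tag{1}
$$

apart from the autocorrelation peak and an offset of order $1/N$. This signal records the distances between atoms, but not their positions. For example, the occupied sites $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ give the same $\mathcal C$. Equation (1) also presupposes a Fock state, so it gives no access to local currents or pair coherences.

Shorter flights are known to reveal more. Zhang and Duan reconstruct the one-body density matrix of a one-dimensional gas by scanning the expansion time [4]. Talbot revivals measure the coherence between sites [5], and Su et al. have recently resolved this signal locally [6]. In optics, Taguchi et al. obtained the density matrix of a photon behind two or three slits from a single diffraction pattern [7].

We ask whether one expansion time can serve for all correlators of a many-body state, at a cost that stays finite as the lattice grows. The answer changes at

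$$
t_*=\frac{ma^2}{2\pi\hbar}, \tag{2}
$$

which is half the Talbot time for lattice spacing $a$. This threshold depends neither on the lattice depth nor on the width of the detector response.

### A. Interference pattern of two sites

We keep the model of Ref. [3], with Gaussian on-site wave functions of width $\sigma_0$ and no interactions during the flight. We set $a=1$ and $\theta=t/t_*>0$. Along one axis, an atom released from site $j$ has the normalized wave function

$$
\Psi_j(x)=\mathcal N e^{-z(x-j)^2/2},\qquad z=\frac1{\sigma_0^2+i\theta/2\pi},\qquad \operatorname{Re}z=\frac1{\sigma(t)^2}.
$$

The detector records each atom with an independent Gaussian position error of standard deviation $\sigma_{\rm d}\ge0$ per axis.

Let $h_{jk}$ be the product $\overline{\Psi_j}\Psi_k$ convolved with this point spread function. Put $r=j-k$ and $s=j+k$, so that $r\equiv s \pmod 2$, and define

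$$
\kappa=\frac1{4\sigma_0^2},\qquad \beta=4\pi^2\sigma_0^2(\sigma_0^2+2\sigma_{\rm d}^2),
$$

$$
\gamma=\kappa\theta,\qquad A=\kappa(\theta^2+\beta),\qquad \mu=\kappa-\frac{\gamma^2}{A}=\frac{\kappa\beta}{\theta^2+\beta}.
$$

Then

$$
h_{jk}(x)=\sqrt{\frac\pi A}\,\exp\Big[-\mu r^2-\frac{\pi^2}{A}\Big(x-\frac s2\Big)^2+\frac{2\pi i\gamma r}{A}\Big(x-\frac s2\Big)\Big], \tag{3}
$$

$$
\hat h_{jk}(\xi)=\int h_{jk}(x)\,e^{-2\pi i\xi x}dx=e^{-\kappa r^2-A\xi^2+\zeta_{rs}\xi},\qquad \zeta_{rs}=2\gamma r-i\pi s. \tag{4}
$$

For $\sigma_{\rm d}=0$ these formulas follow by multiplying the two Gaussians. The detector multiplies the Fourier transform by $e^{-2\pi^2\sigma_{\rm d}^2\xi^2}$, which changes only $A$ in Eq. (4).

A pair of sites thus leaves a fringe pattern whose center gives $j+k$ and whose frequency gives $j-k$. The center is lost in the derivation of Eq. (1), where all envelopes are replaced by a common one.

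The exponents $\zeta_{rs}$ are distinct, so any finite set of patterns is linearly independent. Jaming used this argument to prove that one diffraction pattern determines a finite superposition of shifted Gaussians [8]. It applies for every $t>0$, but it gives no control of the shot noise as the number of sites increases.

### B. Density correlations of arbitrary order

On a cubic lattice in $D$ dimensions the orbitals are products of the $\Psi_j$. As in Ref. [3], the site operators $\hat b_j$ are the coefficients of these orbitals in the field operator.

The overlap matrix $e^{-\kappa|j-k|^2}$ has a strictly positive Fourier symbol. The expansion is therefore unique, and the norm of a wave function is equivalent to the $\ell^2$ norm of its site amplitudes. The $\hat b_j$ differ from canonical operators by terms of order $e^{-\kappa}$. We use only normal-ordered products, so the overlap need not be neglected.

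The quantities to be measured are

$$
\Gamma(\mathbf j;\mathbf k)=\langle \hat b^\dagger_{j_1}\cdots\hat b^\dagger_{j_p}\hat b_{k_p}\cdots\hat b_{k_1}\rangle .
$$

For fermions we exclude repeated sites within $\mathbf j$ or within $\mathbf k$, since $\Gamma$ then vanishes. From now on we regard $\mathbf j$ and $\mathbf k$ as vectors with $pD$ integer coordinates.

Let $G^{(p)}$ be the mean density of ordered $p$-tuples of distinct detected atoms. It is the normal-ordered density correlation, convolved with the point spread function in each argument. For either statistics, expansion of the field operators gives

$$
G^{(p)}(\mathbf x)=\sum_{\mathbf j,\mathbf k}\Gamma(\mathbf j;\mathbf k)\prod_{i=1}^{pD}h_{j_ik_i}(x_i). \tag{5}
$$

### C. Number of images needed for a correlator

Fix a correlator of order $p$ and a number $\Lambda>0$. We admit every state, pure or mixed, that meets two conditions:

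- It occupies only sites with coordinates between $-L$ and $L$.
- Its correlators of orders $1,\dots,2p$ have modulus at most $\Lambda$.

The second condition limits the local filling, and the total atom number may grow with the volume.

Let $M_L(\epsilon)$ be the smallest number of independent images from which some estimator finds the correlator within $\epsilon$, with probability at least $3/4$, for every admitted state. The estimator may be any function of the data. The cost for systems of arbitrary size is

$$
M(\epsilon)=\sup_L M_L(\epsilon).
$$

Sections II and III establish the following bounds for small $\epsilon$.

| Expansion time | Number of images, for every order $p$ |
|---|---|
| $\theta(1-\theta)>\beta$ | $M(\epsilon)\le C\,\epsilon^{-2}e^{2\mu\lvert\mathbf j-\mathbf k\rvert^2}$ |
| $0<\theta<1$ | $M(\epsilon)\le\epsilon^{-2\nu+o(1)}$ |
| $\theta>1$ | $M_L(\epsilon)\ge e^{cL^2}$ for large $L$, so $M(\epsilon)=\infty$ |

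The exponent is

$$
\nu=\max\Big\{1,\ 1-\theta+\frac{\beta}{1-\theta}\Big\}. \tag{6}
$$

For $p=1$, both upper bounds are optimal.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on $\sigma_0,\sigma_{\rm d},\theta,p,D,\Lambda$ and, unless stated otherwise, on the chosen sites. They never depend on the state, on $L$, on $\epsilon$, or on the cutoffs introduced below.

## II. Reconstruction below half the Talbot time

The threshold has a simple interpretation. By Eq. (4), the spatial frequency $\xi$ is most sensitive to separations $r\approx\theta\xi$. Frequencies that differ by a reciprocal lattice vector therefore sample the separation in steps of $\theta$. Resolving every integer $r$ suggests $\theta<1$, as in the sampling theorem for shifted Gaussians [9].

To obtain a proof, we construct functions that respond to only one pattern $h_{jk}$. The patterns form a Gaussian Gabor system, and the condition $A<\gamma$ that appears below is its classical density condition [10]. Dual functions built from theta series go back to Bastiaans and Janssen [11]. Grohs and Liehr used biorthogonal functions to recover sums of shifted Gaussians from spectrograms [12]. We need truncated duals with explicit errors, and we derive all estimates directly.

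### A. A filter for one pair of sites

Put $Q=-e^{-2\gamma}$ and $(Q)_n=\prod_{i=1}^n(1-Q^i)$. For integers $K\ge0$ define

$$
R_K(w)=(1-w)\prod_{i=1}^K(1-Q^iw)(1-Q^i/w),\qquad P_K(w)=\frac{R_K(w)}{(1-w)\,(Q)_K^2}.
$$

Then $R_K(Q^n)=0$ for $|n|\le K$, while $P_K(1)=1$ and $P_K(Q^n)=0$ for $0<|n|\le K$.

The finite form of Jacobi's triple product, which follows from the $q$-binomial theorem [13], gives the coefficient of $w^r$ in $R_K$:

$$
R_{K,r}=(-1)^rQ^{r(r-1)/2}\frac{(Q)_{2K+1}}{(Q)_{K+r}(Q)_{K+1-r}},\qquad -K\le r\le K+1. \tag{7}
$$

Since $|Q|<1$, the fraction lies between two positive constants.

The coefficients of $P_K$ are even in $n$ and obey $(Q)_K^2P_{K,n}=-\sum_{r>n}R_{K,r}$. Hence

$$
|P_{K,n}|\le Ce^{-\gamma n^2}. \tag{8}
$$

For $n>K$ write $|1-Q^{i-n}|=e^{2\gamma(n-i)}|1-Q^{n-i}|$. The exponents add up to $\gamma(2nK-K^2-K)$, and all remaining products are bounded. Together with $P_K(w)=P_K(1/w)$, this gives

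$$
|P_K(Q^n)|+|R_K(Q^n)|\le Ce^{\gamma n^2-\gamma(|n|-K)^2+2\gamma|n|},\qquad |n|>K.
$$

Summing over $|n|-K$, we find for fixed $B\ge\gamma$ and fixed $C'$ that

$$
\sum_{|n|>K}e^{-Bn^2+C'|n|}\big(|P_K(Q^n)|+|R_K(Q^n)|\big)\le e^{-(B-\gamma)K^2+C(K+1)}. \tag{9}
$$

The polynomial $P_K$ will select the separation of the two sites. To select their center we use the triangle function $\chi(\xi)=\max(0,1-|\xi|)$, for which

$$
\tilde\chi(\zeta)=\int\chi(\xi)e^{\zeta\xi}d\xi=\Big(\frac{2\sinh(\zeta/2)}{\zeta}\Big)^2 .
$$

For integers $n\equiv l\pmod 2$ this formula implies

$$
\tilde\chi(\zeta_{0l})=\delta_{l0},\qquad |\tilde\chi(\zeta_{nl})|\le\frac{Ce^{2\gamma|n|}}{1+l^2}. \tag{10}
$$

With $\xi_r=\gamma r/A$, we define the filter for the pair $(j,k)$ by

$$
\phi_K(\xi)=\sum_nP_{K,n}\,\chi(\xi-n),\qquad f_K(x)=\int\phi_K(\xi)\,e^{A\xi^2-2\pi i\xi x}d\xi,
$$

$$
f_K^{jk}(x)=e^{\mu r^2}e^{-2\pi i\xi_r(x-s/2)}f_K(x-s/2). \tag{11}
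$$

Consider any pair $(j',k')$, and write $j'-k'=r+n$ and $j'+k'=s+l$. Inserting Eq. (4) and using $e^{\zeta_{nl}}=Q^{-n}$, we obtain

$$
\begin{aligned}
\int f_K^{jk}h_{j'k'}\,dx
&=e^{\mu r^2}\int\phi_K(\xi)\,e^{A\xi^2+i\pi s(\xi+\xi_r)}\,\hat h_{j'k'}(\xi+\xi_r)\,d\xi\\
&=e^{-\kappa n^2-2\mu rn-i\pi l\xi_r}\int\phi_K(\xi)\,e^{\zeta_{nl}\xi}d\xi\\
&=e^{-\kappa n^2-2\mu rn-i\pi l\xi_r}\,\tilde\chi(\zeta_{nl})\,P_K(Q^{-n}).
\end{aligned}
$$

This response equals one for the selected pair. It vanishes for every other pair with $|n|\le K$, wherever that pair lies in the lattice.

For $\theta<1$ we have $\kappa>\gamma$, and Eqs. (9) and (10) bound all remaining crosstalk:

$$
\sum_{j',k'}\Big|\int f_K^{jk}h_{j'k'}\,dx-\delta_{jj'}\delta_{kk'}\Big|\le e^{-(\kappa-\gamma)K^2+C(K+1)}. \tag{12}
$$

The sum runs over the infinite lattice, which is why the system size drops out.

### B. Shot noise of the filtered signal

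Write $\|f\|=\|f\|_{L^1}+\|f\|_{L^2}$. By the Cauchy–Schwarz inequality and Plancherel's theorem,

$$
\|f\|^2\le C\int(1+x^2)|f|^2dx\le C\int\big(|\hat f|^2+|\hat f'|^2\big)d\xi . \tag{13}
$$

On $n\le|\xi|\le n+1$, Eq. (8) bounds both $\phi_K$ and its derivative by $Ce^{-\gamma n^2}$. Therefore

$$
\|f_K^{jk}\|\le Ce^{\mu r^2}\sum_{n=0}^K(n+1)\,e^{(A-\gamma)n^2+2An}, \tag{14}
$$

where $C$ is independent of the sites.

For an image with atoms at $\mathbf y_1,\mathbf y_2,\dots$ and a function $F$ of $p$ positions, define the signal

$$
T[F]=\sum_{i_1,\dots,i_p\ \text{distinct}}F(\mathbf y_{i_1},\dots,\mathbf y_{i_p}),\qquad \langle T[F]\rangle=\int F\,G^{(p)}. \tag{15}
$$

Since $\mu>0$, Eq. (3) gives $\sup_x\sum_{j,k}|h_{jk}(x)|\le C$. Equation (5) then gives $G^{(q)}\le C\Lambda$ for all $q\le2p$.

Now let $F=\prod_{i=1}^{pD}g_i(x_i)$. The square $|T[F]|^2$ is a sum over two tuples of atoms, which we sort by the entries they have in common. The number of coincidence patterns depends only on $p$.

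A pattern with $q$ common atoms contributes an integral against $G^{(2p-q)}$ to the mean. After we bound $G^{(2p-q)}$, each coordinate of a common atom gives a factor $\int|g_ig_{i'}|\le\|g_i\|_{L^2}\|g_{i'}\|_{L^2}$. Every other coordinate gives an $L^1$ norm. Thus

$$
\langle|T[F]|^2\rangle\le C\Lambda\prod_{i=1}^{pD}\|g_i\|^2. \tag{16}
$$

Suppose first that $A<\gamma$, which is equivalent to $\theta(1-\theta)>\beta$. Then the series in Eq. (14) converges as $K\to\infty$. By dominated convergence, $f_K$ tends in norm to the filter $f_\infty$ with coefficients

$$
P_{\infty,n}=(Q)_\infty^{-3}\sum_{l\ge|n|}(-1)^lQ^{l(l+1)/2}.
$$

By Eq. (12), this filter has no crosstalk. Equations (5), (14) and (16), followed by Chebyshev's inequality for the average over images, give the first result.

**Result 1.** *If $\theta(1-\theta)>\beta$, every correlator of every admitted state satisfies the exact inversion formula*

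$$
\Gamma(\mathbf j;\mathbf k)=\int G^{(p)}(\mathbf x)\prod_{i=1}^{pD}f_\infty^{j_ik_i}(x_i)\,d\mathbf x. \tag{17}
$$

*The corresponding signal (15) is an unbiased estimator. For $\epsilon\le1$,*

$$
M(\epsilon)\le C\,\epsilon^{-2}e^{2\mu|\mathbf j-\mathbf k|^2}, \tag{18}
$$

*with $C$ independent of the sites.*

Density correlators have $\mathbf j=\mathbf k$, so their cost is bounded however far apart the sites are. The exponential factor arises only when the correlator moves atoms between sites.

### C. Combining truncated filters

Now let $\theta<1$ and $A\ge\gamma$. A larger cutoff reduces the crosstalk but increases the noise bound. With the same cutoff in all $pD$ coordinates, the resulting exponent would grow with $pD$. We avoid this by using Smolyak's sparse combination of one-dimensional approximations [14].

For coordinate $i$ put $\Delta_{i,K}=f_K^{j_ik_i}-f_{K-1}^{j_ik_i}$, with $f_{-1}=0$. Define

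$$
F(\mathbf x)=\sum_{|\mathbf K|\le K_0}\ \prod_{i=1}^{pD}\Delta_{i,K_i}(x_i), \tag{19}
$$

where $\mathbf K$ has nonnegative integer entries and $|\mathbf K|$ is its Euclidean length.

By Eq. (12), the array of responses $\int\Delta_{i,K}h_{j'k'}$ has $\ell^1$ norm at most $e^{-(\kappa-\gamma)K^2+C(K+1)}$. Summed over $K$, these arrays give $\delta_{j_ij'}\delta_{k_ik'}$. The bias is therefore due entirely to the terms omitted from Eq. (19). Since the $\ell^1$ norm is multiplicative on tensor products,

$$
|\langle T[F]\rangle-\Gamma(\mathbf j;\mathbf k)|\le\Lambda\sum_{|\mathbf K|>K_0}e^{-(\kappa-\gamma)|\mathbf K|^2+C(|\mathbf K|+1)}\le e^{-(\kappa-\gamma)K_0^2+C(K_0+1)}.
$$

Equation (19) contains at most $(K_0+1)^{pD}$ terms. Equations (14) and (16) and the triangle inequality give

$$
\langle|T[F]|^2\rangle^{1/2}\le e^{(A-\gamma)K_0^2+C(K_0+1)}.
$$

Put $\ell=\ln(1/\epsilon)$. A cutoff $K_0=\sqrt{\ell/(\kappa-\gamma)}+O(1)$ makes the bias at most $\epsilon/2$. By Chebyshev's inequality, $\lceil16\epsilon^{-2}\langle|T[F]|^2\rangle\rceil$ images then suffice. Finally,

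$$
1+\frac{A-\gamma}{\kappa-\gamma}=1-\theta+\frac\beta{1-\theta}=\nu .
$$

Together with Result 1, this covers all times below $t_*$.

**Result 2.** *For every $0<t<t_*$, every $\sigma_{\rm d}\ge0$ and every correlator of any order, one has for small $\epsilon$*

$$
M(\epsilon)\le\epsilon^{-2\nu}\,e^{C\sqrt{\ln(1/\epsilon)}}. \tag{20}
$$

## III. Limits on the information in the images

### A. Telling two states apart

The lower bounds use the standard two-point argument [15]. For two distributions of a single image, let $H^2=\int(\sqrt{dP}-\sqrt{dP'})^2$ be the squared Hellinger distance. For $M$ independent images, the total variation distance is at most $\sqrt M H$. Adding detector errors, or mixing both states with the same fraction of vacuum, cannot increase $H$.

If the correlators of two admitted states differ by more than $2\epsilon$, a successful estimator forces the total variation distance to be at least $1/2$. Hence

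$$
M_L(\epsilon)\ge\frac1{4H^2}. \tag{21}
$$

We first apply this to states with at most one atom. Here $j,k\in\mathbb Z^D$, and $h_{jk}$ denotes the product over the axes. Put $w_0=\min(1/4,\Lambda/2)$. Choose a Hermitian matrix $X$ with $\sum|X_{jk}|\le w_0/2$, and weights $\omega_j\ge0$ with sum $w_0/2$. Define the diagonal matrix $W$ by

$$
W_{jj}=\omega_j+\sum_k|X_{jk}| .
$$

The matrices $W\pm X$ are positive semidefinite by diagonal dominance. They are the one-body correlators of two states in which the remaining probability is assigned to the vacuum. The image densities are $n_0\pm v$, where

$$
n_0=\sum_jW_{jj}h_{jj},\qquad v=\sum_{j,k}X_{jk}h_{jk},\qquad \int n_0\le\frac14 .
$$

We use $(\sqrt u-\sqrt{u'})^2\le(u-u')^2/(u+u')$ for the one-atom images and for the empty image. With the Cauchy–Schwarz inequality this gives

$$
H^2\le2\int\frac{v^2}{n_0}+4\Big(\int v\Big)^2\le3\int\frac{v^2}{n_0}.
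$$

Restricting $W\pm X$ to a finite lattice preserves positivity and gives admitted states. The restrictions converge in $\ell^1$ as $L\to\infty$, so their image distributions converge in total variation. For the target pair $(j_0,k_0)$, Eq. (21) therefore implies

$$
M(\epsilon)\ge\Big(12\int\frac{v^2}{n_0}\Big)^{-1}\qquad\text{whenever }|X_{j_0k_0}|>\epsilon. \tag{22}
$$

### B. Optimal number of images

First take $X_{j_0k_0}=X_{k_0j_0}=2\epsilon$, with all other entries zero and $\epsilon\le w_0/8$. Place all of the weight $\omega$ on a site $l$ nearest to $(j_0+k_0)/2$. By Eq. (3),

$$
\int\frac{|h_{j_0k_0}|^2}{h_{ll}}\le Ce^{-2\mu|j_0-k_0|^2},
$$

with $C$ independent of the sites. Equation (22) then gives the reverse of Eq. (18), up to a constant.

To match Eq. (20), let $\theta<1$ and $A\ge\gamma$. We need a perturbation whose fringes nearly cancel. Start in one dimension and translate the lattice so that $k_0=0$. Define

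$$
Y_{jk}=e^{\kappa r^2}R_{K,r}\,\tilde\chi(\zeta_{rs})\qquad(-K\le r\le K+1),
$$

and $Y_{jk}=0$ otherwise.

At the target pair, $\zeta=(2\gamma-i\pi)j_0$ is either zero or has nonzero real part, so $\tilde\chi(\zeta)\ne0$. For $K\ge|j_0|$, Eqs. (7) and (10) give

$$
|Y_{j_0k_0}|\ge c,\qquad\sum_{j,k}|Y_{jk}|\le e^{(\kappa-\gamma)K^2+C(K+1)}. \tag{23}
$$

The image of $Y$ follows from the identity

$$
\sum_{s\equiv r\ (\mathrm{mod}\ 2)}\tilde\chi(\zeta_{rs})\,e^{\zeta_{rs}\xi}=\sum_nQ^{-rn}\chi(\xi-n). \tag{24}
$$

To verify it, multiply the right side by $e^{-2\gamma r\xi}$. The resulting continuous function acquires the factor $(-1)^r$ under $\xi\to\xi+1$. It therefore has a Fourier series in $e^{-i\pi s\xi}$ with $s\equiv r \pmod 2$. Unfolding the integral over one cell gives the coefficients $\tilde\chi(-\zeta_{rs})=\tilde\chi(\zeta_{rs})$, which are absolutely summable.

For $v_Y=\sum Y_{jk}h_{jk}$, Eqs. (4) and (24) yield

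$$
\hat v_Y(\xi)=e^{-A\xi^2}\sum_nR_K(Q^{-n})\,\chi(\xi-n).
$$

All terms with $|n|\le K$ vanish. Equation (13), and Eq. (9) with $B=A$, therefore give

$$
\int(1+x^2)|v_Y|^2dx\le e^{-2(A-\gamma)K^2+C(K+1)}. \tag{25}
$$

In $D$ dimensions we take the tensor product of $Y$ with the matrix that has a single unit entry at the transverse coordinates of $(j_0,k_0)$. Equations (23) and (25) remain valid, now with the weight $\prod_i(1+x_i^2)$.

Write $Y=Y_1+iY_2$ with $Y_1$ and $Y_2$ Hermitian. Their images are the real and imaginary parts of $v_Y$, and at least one of them has a target entry of modulus $c/2$ or more. Rescale that matrix to obtain $X$ with $|X_{j_0k_0}|=2\epsilon$. Choose $\omega_j\propto\prod_i(1+j_i^2)^{-1}$, so that $n_0(\mathbf x)\ge c\prod_i(1+x_i^2)^{-1}$.

By Eq. (23), the condition $\sum|X_{jk}|\le w_0/2$ holds for an integer $K=\sqrt{\ell/(\kappa-\gamma)}-O(1)$. For this $K$,

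$$
\int\frac{v^2}{n_0}\le\epsilon^2e^{-2(A-\gamma)K^2+C(K+1)}\le\epsilon^{2\nu}e^{C\sqrt\ell}.
$$

Inserting this into Eq. (22) and combining with Results 1 and 2 gives the optimal cost.

**Result 3.** *Consider any one-body correlator $\langle\hat b_j^\dagger\hat b_k\rangle$ and small $\epsilon$. If $\theta(1-\theta)>\beta$, then*

$$
c\,\epsilon^{-2}e^{2\mu|j-k|^2}\le M(\epsilon)\le C\,\epsilon^{-2}e^{2\mu|j-k|^2},
$$

*with constants independent of the sites. For every $0<\theta<1$,*

$$
\ln M(\epsilon)=2\nu\ln(1/\epsilon)+O\big(\sqrt{\ln(1/\epsilon)}\big).
$$

Thus $2\nu$ is also the exact exponent for measuring all correlators up to a given order on a given finite set of sites.

### C. States with identical images

Beyond $t_*$ the cancellation can be made exact, for any number of atoms. Put

$$
\eta=\frac{i\pi}2\,\frac z{\bar z},\qquad\text{so that}\qquad|\eta|=\frac\pi2,\qquad\operatorname{Re}\eta=\frac{\theta}{2\sigma(t)^2}>0,
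$$

and define

$$
\Theta(x)=\sum_{j\in\mathbb Z}e^{-\eta j^2+zjx},\qquad\Theta_{\rm e}(x)=\sum_{j\ \rm even}e^{-\eta j^2+zjx}.
$$

Our choice of $\eta$ gives $\pi^2/\eta=4\bar\eta$, $i\pi z/\eta=2\bar z$ and $z^2/4\eta=-i|z|^2/2\pi$. For real $x$, Poisson summation therefore yields

$$
\Theta(x)=\sqrt{\frac\pi\eta}\sum_ne^{(zx+2\pi in)^2/4\eta}=\sqrt{\frac\pi\eta}\;e^{-i|z|^2x^2/2\pi}\;\overline{\Theta_{\rm e}(x)}.
$$

The prefactor has modulus $\sqrt2$. Hence $\sqrt2\,\Theta_{\rm e}(x)=e^{i\varphi(x)}\Theta(x)$ for a real function $\varphi$.

For each even integer $q$, introduce the amplitudes $\alpha^{(q)}_j=e^{zj^2/2-\eta(j-q)^2}$ and the two orbitals

$$
\begin{aligned}
\psi_q(x)&=\sum_j\alpha_j^{(q)}\Psi_j(x)=\mathcal Ne^{-zx^2/2+zqx}\,\Theta(x),\\
\psi_q'(x)&=\sqrt2\sum_{j\ \rm even}\alpha_j^{(q)}\Psi_j(x)=e^{i\varphi(x)}\psi_q(x).
\end{aligned} \tag{26}
$$

The amplitudes satisfy

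$$
|\alpha_j^{(q)}|^2=\exp\big[-(\theta-1)j^2/\sigma(t)^2+O(|j|+1)\big], \tag{27}
$$

so both orbitals are normalizable when $\theta>1$.

The phase $\varphi$ is the same for all $q$. Take any many-body wave function built from the $\psi_q$, and replace each orbital by $\psi_q'$. The wave function changes only by a position-dependent phase, so the entire distribution of images is unchanged. Before release, however, the second state had *every odd site empty*. In $D$ dimensions we use products of these orbitals.

We next show that this ambiguity affects every correlator. Apart from nonzero factors depending only on $j$ or only on $q$, the amplitudes are $e^{2\eta\,q\cdot j}$. Since $\operatorname{Re}\eta>0$, different sites give different exponentials of $q\in(2\mathbb Z)^D$, and these are linearly independent. Finite combinations of the $\psi_q$ can therefore take arbitrary amplitudes on any finite set of sites.

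Form a symmetrized or antisymmetrized product of $p$ such combinations. Its amplitudes at $\mathbf j$ and at $\mathbf k$ are permanents or determinants. Each is a nonzero polynomial in the freely chosen orbital amplitudes, so a generic choice makes both nonzero. The normalized $p$-atom state $\Phi$ then has $\Gamma(\mathbf j;\mathbf k)\ne0$.

In the partner state $\Phi'$, this correlator is multiplied by $2^{pD}$ if all its coordinates are even, and by zero otherwise. The two values differ in either case.

Now restrict both states to a finite lattice and normalize them. The correlators of the resulting states $\Phi_L$ and $\Phi_L'$ converge to those of $\Phi$ and $\Phi'$. Since $|\Phi|=|\Phi'|$ pointwise, Eq. (27) gives

$$
H^2\le\big(\|\Phi_L-\Phi\|_{L^2}+\|\Phi'_L-\Phi'\|_{L^2}\big)^2\le e^{-(\theta-1)L^2/\sigma(t)^2+CL}.
$$

If necessary, a fixed admixture of vacuum brings all correlators below $\Lambda$. Equation (21) then applies.

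At $\theta=1$ we have $|\alpha_j^{(0)}|=1$, and Eq. (26) still holds pointwise. For bosons, take the two coherent states whose site amplitudes are those of $\psi_0$ and $\psi_0'$ multiplied by $c_0\chi(j/L)$, with $c_0$ a small constant. In the transverse directions use a fixed orbital with unit amplitude on the target sites. The target correlators differ by a factor of $2^p$ or zero, and the first stays bounded away from zero as $L\to\infty$.

Because $|\chi(j/L)-\chi(x/L)|\le|j-x|/L$, the expanded fields differ from $c_0\chi(x/L)\psi_0$ and $c_0\chi(x/L)\psi_0'$ by at most $C/L$. These errors have Gaussian tails for $|x|>L$, so their squared norms are $O(1/L)$.

The image of a coherent state $\psi$ is a Poisson process with intensity $|\psi|^2$. For two such processes, $H^2\le\int(|\psi|-|\psi'|)^2$. Thus $H^2\le C/L$, and Eq. (21) applies again.

**Result 4.** *Let $t>t_*$. For bosons or fermions, and for every correlator of any order, there is an $\epsilon_0>0$ such that for large $L$*

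$$
M_L(\epsilon_0)\ge\exp\big[(\theta-1)L^2/\sigma(t)^2-CL\big].
$$

*For bosons at $t=t_*$, one has $M_L(\epsilon_0)\ge cL$. Both bounds hold even for a perfect detector.*

This is compatible with the detection of density waves after long flights described in Ref. [3]. That analysis uses the prior knowledge that the atoms are localized, which excludes the states (26).

## IV. Experimental influences on the reconstruction

### A. Data analysis and detection efficiency

For a product filter, the signal (15) reduces by inclusion and exclusion to sums over single atoms. For $p=2$,

$$
T=\sum_iF_1(\mathbf y_i)\sum_{i'}F_2(\mathbf y_{i'})-\sum_iF_1(\mathbf y_i)F_2(\mathbf y_i).
$$

The subtraction removes the autocorrelation peak, and the work per image is linear in the atom number.

If atoms are detected independently with probability $P_{\rm d}$, then $G^{(q)}$ is multiplied by $P_{\rm d}^q$. Dividing $T$ by $P_{\rm d}^p$ restores its mean and increases the bound (16) by at most $P_{\rm d}^{-p}$.

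The same images serve for all correlators. As in classical shadow estimation [16], taking medians of batch averages gives $V$ correlators simultaneously at an extra factor $O(\log V)$. In particular, $O(\log L)$ images give the mean occupation of every site to fixed accuracy.

If internal states are imaged separately, each detected atom carries a spin label and Section II applies unchanged. The accessible quantities then include the pair correlators $\langle\hat b^\dagger_{j\uparrow}\hat b^\dagger_{j'\downarrow}\hat b_{k'\downarrow}\hat b_{k\uparrow}\rangle$, together with their phases.

### B. Resolution and matter-wave magnification

For $^{87}$Rb with $a=420$ nm, Eq. (2) gives $t_*\approx38\ \mu$s. At a depth of 25 recoil energies, the harmonic approximation gives $\sigma_0^2=a^2/5\pi^2$.

With an ideal detector one then has $\beta\approx0.016$, and Result 1 covers $0.02\le\theta\le0.98$. At $\theta=1/2$ the range parameter is $\mu\approx0.75$. The interval of Result 1 is nonempty as long as $\beta<1/4$, which here means $\sigma_{\rm d}\lesssim0.38\,a$.

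The actual flight need not be so short. Suppose that a sequence of harmonic potentials and free flights maps $\hat x$ to $\mathcal M\hat x+\tau\hat p/m$. The recorded positions, divided by $\mathcal M$, are then distributed as after a free flight of duration $t=\tau/\mathcal M$, with resolution $\sigma_{\rm d}/|\mathcal M|$.

A quantum gas magnifier [17] uses a harmonic evolution for a time $t_1$ followed by a flight $t_2$, so that

$$
\mathcal M=\cos\omega t_1-\omega t_2\sin\omega t_1,\qquad\tau=\omega^{-1}\sin\omega t_1+t_2\cos\omega t_1 .
$$

It is in focus at $\tau=0$. A small change of $t_1$ therefore produces the measurement studied here.

### C. Orbital shape and interactions

Real Wannier functions are not exactly Gaussian. Let $\tilde\Psi_j$ be the true expanded orbitals, and suppose that

$$
\delta=\sup_{\mathbf x}\sum_j|\tilde\Psi_j(\mathbf x)-\Psi_j(\mathbf x)|\le1 .
$$

Since $\sup_{\mathbf x}\sum_j|\Psi_j(\mathbf x)|\le C$, replacing the orbitals one at a time in Eq. (5) changes $G^{(q)}$ by at most $C\Lambda\delta$.

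The estimator of Result 1 thus keeps its variance bound. As an estimator for the correlator of the true orbitals, it has a bias of at most $C\Lambda\delta\,e^{\mu|\mathbf j-\mathbf k|^2}$, again independently of $L$. The sharp threshold and the exponent $\nu$ are proved only for Gaussian orbitals.

Interactions during the flight lie outside the model. They must be suppressed, for example with a Feshbach resonance or by using polarized fermions.

## V. Comparison with other detection methods

The Talbot microscope of Ref. [6] measures one-body coherence. It selects a separation $r$ through the expansion time and has a spatial resolution of about $r$ sites. Equation (17) separates individual pairs of sites exactly, uses one time for all separations, and extends to every order. It requires continuous position information instead of recapture in a lattice.

Weitenberg et al. propose to measure long-range and pairing correlators with Raman pulses and auxiliary spin states inside a magnifier, with the settings chosen for each displacement [18]. Randomized measurements give all fermionic correlators of order $p$ from $O(N^p/\epsilon^2)$ shots [19]. Such schemes remain preferable for coherence over long distances, because Result 3 shows that the Gaussian growth with distance cannot be avoided at a fixed expansion time. For correlators of bounded range, Eq. (18) is independent of $N$ and needs no such control.

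Tran et al. showed how evolution into empty auxiliary modes can make a single measurement setting complete [20]. Free expansion is an instance of this idea, with the higher bands as the empty modes. For this instance, Results 1–4 provide the explicit inverse, its cost on an arbitrarily large lattice, and the time at which it fails. We are not aware of earlier derivations of these many-body bounds or of the states (26).

## VI. Conclusion

In the model that leads to Eq. (1), the noise in images taken at any one time $0<t<ma^2/2\pi\hbar$ determines all number-conserving correlators of an arbitrary lattice state, at a cost independent of the system size. At longer times, no correlator can be measured at such a cost without prior knowledge of the state.

Two cases are not settled here. One is the single time $t=t_*$ for fermions. The other is whether an individual correlator of order $p\ge2$ can have a smaller exponent than $2\nu$ when $\nu>1$.
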